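\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{formalone}{Theorem 1}
\newtheorem*{formalthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\KeyGen}{\mathsf{KeyGen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Trace}{\mathsf{Trace}}
\newcommand{\msk}{\mathsf{msk}}
\newcommand{\pp}{\mathsf{pp}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\title{The limits of traitor tracing from one-way functions}
\author{Claude}
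\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traitor tracing for $n$ users can be achieved at cost polylogarithmic in $n$ from lattices or from obfuscation. From one-way functions, the best known schemes have key length $\ell_k$ and ciphertext length $\ell_c$ with $\ell_k\ell_c^2\approx n^2$. Tang and Zhang proved the lower bound $\ell_k\ell_c^2\ge\tilde\Omega(n)$ in the random oracle model, but only for schemes that never use the oracle to generate keys.

We show that there is no fully black-box construction of compact, perfectly correct traitor tracing from one-way functions, even with secret-key encryption. Here compact means that setup, key generation, encryption and decryption take time $n^{o(1)}$ times a polynomial in the security parameter. The separation follows from a quadratic trade-off between the cost of a key and the cost of an encryption, in which keys may depend on the oracle. For the schemes studied by Tang and Zhang, we also improve the lower bound to the optimal $\ell_k\ell_c^2\ge\tilde\Omega(n^2)$, without assuming perfect correctness. Both attacks build a differentially private decoder from polynomially many oracle queries, so they defeat even an unbounded tracer that reads the decoder's code.
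\end{abstract}

\tableofcontents

\section{Introduction}

Traitor tracing is cheap under structured assumptions and expensive without them. In a traitor tracing scheme \cite{CFN94}, a distributor gives each of $n$ users a key and broadcasts ciphertexts that all of them can decrypt. If some users pool their keys to build a pirate decoder, the distributor must be able to name one of the culprits.

Keys and ciphertexts of size $\poly(\lambda,\log n)$, where $\lambda$ is the security parameter, are known from obfuscation \cite{BZ14}, from learning with errors \cite{GKW18} and from pairings \cite{Zha24}. Schemes that use only generic encryption are much larger. Encrypting separately to each user gives short keys and ciphertexts of length about $n$. Fingerprinting codes \cite{Tar03} give short ciphertexts and keys of length about $n^2$ \cite{BN08,BP08}. Zhandry \cite{Zha20} interpolates between the two. Up to factors of $\poly(\lambda,\log n)$, all of these generic schemes lie on the curve
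\begin{equation}\label{eq:curve}
 \ell_k\cdot\ell_c^2=n^2,
\end{equation}
where $\ell_k$ is the length of a key and $\ell_c$ is the length of a ciphertext.

\begin{question}\label{q:main}
Can compact traitor tracing be based on one-way functions? Can a black-box construction do any better than \eqref{eq:curve}?
\end{question}

The strongest negative answer we know of is due to Tang and Zhang \cite{TZ17}. They show that $\ell_k\ell_c^2\ge\tilde\Omega(n)$ in the random oracle model, provided that the keys are generated without querying the oracle. This leaves two gaps. The bound is quadratically smaller than \eqref{eq:curve}. More importantly, the proviso excludes any scheme whose keys contain a pseudorandom function value, a signature or a garbled circuit, so the result does not separate traitor tracing from one-way functions. Our main result is such a separation.

\begin{quote}
\textsl{One-way functions, used as a black box, do not yield perfectly correct traitor tracing whose running time is subpolynomial in the number of users.}
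\end{quote}

The separation follows from a quantitative bound. Consider a random oracle with $w$-bit answers. Let $q_E$ and $q_D$ be the numbers of queries made by encryption and decryption. Let $q_K$ be the number made in producing one user's key, counting the queries of setup.

\begin{theorem}[Keys that depend on the oracle]\label{thm:main}
Every secure, perfectly correct traitor tracing scheme for $n$ users in the random oracle model satisfies
\[
 (\ell_k+w\,q_Kq_D)\cdot q_E^2\ \ge\ \tilde\Omega(n^2).
\]
\end{theorem}

Theorem~\ref{thm:main} holds when encryption and tracing both use a master secret key. The master key, the public parameters and the ciphertexts may be arbitrarily long. In their secret-key form, the schemes on the curve \eqref{eq:curve} have $q_K=0$ and $q_E=O(\ell_c)$, so they meet the bound.

\begin{theorem}[Black-box separation]\label{thm:sep}
There is no fully black-box construction, from one-way functions, of a perfectly correct secret-key traitor tracing scheme in which key generation for one user, encryption and decryption take time $\poly(\lambda)\cdot n^{o(1)}$ and setup takes time $\poly(\lambda)\cdot n^{2-\Omega(1)}$.
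\end{theorem}

Finally, we close the quadratic gap in the model of Tang and Zhang. This result allows decryption errors and places no limit on the queries made by encryption.

\begin{theorem}[The optimal trade-off for independent keys]\label{thm:tight}
Every secure traitor tracing scheme for $n$ users in the random oracle model whose keys are generated without querying the oracle satisfies $\ell_k\cdot\ell_c^2\ge\tilde\Omega(n^2)$.
\end{theorem}

\medskip
\noindent\textbf{Organization of Paper.}
Section~\ref{sec:framework} defines the model and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:discussion} describes the cases of Question~\ref{q:main} that remain open and reviews earlier work. Section~\ref{sec:prelim} collects standard tools. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:sep} and~\ref{sec:tight}.

\section{Our Framework}\label{sec:framework}

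The oracle $O:\mathcal X\to\bits^w$ is a uniformly random function on a finite ordered set $\mathcal X$, whose elements we call \emph{points}. As usual in black-box separations \cite{IR89}, algorithms are charged for queries but not for computation. It suffices to consider one-bit messages.

\begin{definition}[Traitor tracing scheme]
A scheme whose set of users contains $[n]$ consists of five algorithms.
\begin{enumerate}
\item $\Setup^O$ outputs a master secret key $\msk$ and public parameters $\pp$.
\item $\KeyGen^O(\msk,i)$ outputs a key $\sk_i\in\bits^{\ell_k}$.
\item $\Enc^O(\msk,b)$ outputs a ciphertext $c\in\bits^{\ell_c}$ for the bit $b$.
\item $\Dec^O(\pp,\sk,c)$ outputs a bit.
\item $\Trace$ receives a decoder and outputs a user or $\bot$.
\end{enumerate}
$\Dec$ is deterministic, and the other algorithms use fresh coins on each run. $\Setup$ and any one run of $\KeyGen$ together make at most $q_K$ queries. On every input, $\Enc$ makes at most $q_E$ queries and $\Dec$ at most $q_D$. We take $\ell_k,\ell_c,q_E,q_D\ge1$.
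\end{definition}

A scheme that generates all keys at once is the special case in which $\KeyGen$ reads $\sk_i$ from $\msk$.

\begin{definition}[Correctness]
A scheme has \emph{error $\eta$} if, for all $i$ and $b$,
\[
 \Pr[\Dec^O(\pp,\sk_i,\Enc^O(\msk,b))\ne b]\le\eta,
\]
where the probability is over $O$ and all coins. It is \emph{perfectly correct} if it has error $0$.
\end{definition}

\subsection{Pirates and security}

A \emph{pirate} for a coalition $S\subseteq[n]$ receives $\pp$, the keys $(\sk_i)_{i\in S}$ and access to $O$. It may also observe \emph{broadcasts}, which are fresh pairs $(b,\Enc^O(\msk,b))$ with $b$ uniform. It outputs a \emph{decoder}, which is a stateless oracle program $D$. Its \emph{cost} is the number of queries and broadcasts it uses, plus the largest number of queries that $D$ makes on one input. The decoder is \emph{useful} if, for the given $O$ and $\msk$, a fresh broadcast $(b,c)$ satisfies $D^O(c)=b$ with probability at least $0.9$.

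\begin{definition}[Security]\label{def:secure}
A scheme is \emph{$Q$-secure} if, for every $S\subseteq[n]$ and every pirate for $S$ of cost at most $Q$:
\begin{enumerate}
\item the probability that $D$ is useful and $\Trace$ outputs $\bot$ is at most $1/2$;
\item the probability that $\Trace$ outputs a user outside $S$ is at most $1/(100n)$.
\end{enumerate}
Here $\Trace$ may read the code of $D$, the master key, all user keys and the whole oracle. A family of schemes is \emph{secure} if, for every polynomial $Q$, it is $Q$-secure for all large $\lambda$.
\end{definition}

Standard definitions ask for much more. They require both probabilities to be negligible, and they restrict the tracer to polynomially many calls to $D$. Our lower bounds therefore apply to them as well. For a scheme with a collusion bound, one takes $n$ to be that bound.

\section{Technical Overview}\label{sec:overview}

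Dwork, Naor, Reingold, Rothblum and Vadhan \cite{DNRRV09} observed that a decoder cannot be traced if it is a differentially private function of the keys. Without an oracle, private multiplicative weights \cite{HR10} builds a useful private decoder once $n\gg\ell_c\sqrt{\ell_k}$. That algorithm runs $\Dec$ on every possible key, which in our setting takes exponentially many queries. The task is to get by with polynomially many.

\subsection{Overview of Theorems~\ref{thm:main} and~\ref{thm:sep}: Keys that depend on the oracle}

When keys depend on the oracle, it may be infeasible to find even one new valid key. Our decoder therefore contains no key. It is an eavesdropper in the style of \cite{IR89,BM09}. Given a public transcript and a ciphertext, it queries every point that encryption is likely to have queried and then outputs the likelier plaintext. With an empty transcript this eavesdropper may be no better than guessing. The pirate improves it over a sequence of broadcasts by adding private hints to the transcript. The analysis has three steps.

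\medskip\noindent\textbf{Each user knows the plaintext or knows where to look.}
Each user makes some queries of its own, to find points that were likely used in producing its key. It then lists the remaining points that it believes encryption queried. We show that either the user can predict the plaintext, or its list has a good chance of containing a true encryption query. Otherwise we could splice two executions with different plaintexts into a decryption error. This is our only use of perfect correctness.

\medskip\noindent\textbf{One short hint serves many users.}
Encryption makes only $q_E$ queries. So when many lists contain a true query, there are $q_E$ points that together hit all of those lists. After hashing points to logarithmically many bits, the exponential mechanism finds a nearly as good hitting set. With privacy parameter $\eps$, this needs only $n\ge\tilde O(q_E/\eps)$.

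\medskip\noindent\textbf{Good hints run out.}
The eavesdropper has already queried every point that it could have guessed to be on a list. A hint that hits a user's list therefore carries information about that user's state. The state has only $d=O(\ell_k+wq_Kq_D)$ bits. Over $O(d)$ rounds, a typical round reveals almost nothing about a typical user, and in such a round the eavesdropper must already predict the plaintext.

\medskip
The information gained grows linearly with the number of rounds, while the privacy loss grows as its square root. We can thus take $\eps\approx1/\sqrt d$, and the attack succeeds once $n\gg q_E\sqrt d$. Theorem~\ref{thm:sep} follows because a random oracle is one-way.

\subsection{Overview of Theorem~\ref{thm:tight}: Independent keys}

If the keys are independent of the oracle, the pirate can sample imaginary oracles that have the same joint distribution with the keys as the real one. Queries to these are free. The pirate uses private multiplicative weights to find a few synthetic keys that imitate the real keys on every ciphertext under every imaginary oracle. The synthetic keys have a short description, so by Occam's razor \cite{BEHW87} they also imitate the real keys under the real oracle. The decoder runs them and takes a majority vote.

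\section{Discussion and Related Work}\label{sec:discussion}

\textbf{Tightness.}
For every $a\in[0,1]$, the generic schemes of \cite{Zha20} have keys of length $n^{2-2a}$ and ciphertexts of length $n^a$, up to factors of $\poly(\lambda,\log n)$. They are stated for public-key encryption. Replacing each key pair by a random symmetric key, and encrypting with the oracle, gives the secret-key schemes to which we compare Theorems~\ref{thm:main} and~\ref{thm:tight}. Our proofs do not use these constructions.

\medskip\noindent\textbf{What remains open.}
We do not prove $\ell_k\ell_c^2\ge\tilde\Omega(n^2)$ for every scheme. For keys that depend on the oracle, Theorem~\ref{thm:main} bounds the work of encryption rather than the length of its output, it charges for the queries behind a key, and it assumes perfect correctness. Remark~\ref{rem:errors} allows one kind of decryption error. The formal version of Theorem~\ref{thm:tight} allows arbitrary errors and expensive encryption when the keys depend on few queries in total. The remaining cases are open, as is the analogous question for black-box use of public-key encryption.

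\medskip\noindent\textbf{Related Work.}
The closest work is that of Tang and Zhang \cite{TZ17}, who introduced the strategy of attacking traitor tracing with a query-efficient differentially private algorithm. They reduce the number of queries using a large deviation bound for decision forests, which neither of our attacks needs. Earlier, Kiayias and Yung \cite{KY01} gave a combinatorial condition that is necessary for black-box tracing and applied it to particular schemes.

The connection of \cite{DNRRV09} is more often used in the other direction, to show that privacy is computationally hard \cite{Ull13}. In particular, Kowalczyk, Malkin, Ullman and Wichs \cite{KMUW18} obtain from one-way functions a weak form of tracing with short keys and ciphertexts, in which the pirate observes no broadcasts. This is consistent with Theorem~\ref{thm:main}, whose pirate observes many.

Hajiabadi, Langrehr, O'Neill and Wang \cite{HLOW24} separate a different secret-key primitive, inner-product functional encryption, from random oracles. An attack on functional encryption must decrypt something that its keys should not decrypt. Our pirate can already decrypt everything, and its difficulty is to hide which keys it used.

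Several of our ingredients are standard. Learning likely queries comes from \cite{IR89,BM09}. Splicing executions of a perfectly correct scheme appears in \cite{BKSY11}. Bounding the number of private updates by the information in one record is the principle behind \cite{RR10,HR10}. What we add in Theorem~\ref{thm:main} is the use of private hitting sets for the users' lists, which ties the eavesdropper's failures to that information.

\section{Preliminaries}\label{sec:prelim}

Entropy and mutual information are measured in nats, and $\log$ is to base two. The notation $\tilde\Omega$ hides factors polylogarithmic in the parameters of the scheme.

An algorithm $M$ on $n$-tuples is \emph{$(\eps,\delta)$-DP} if $\Pr[M(K)\in A]\le e^\eps\Pr[M(K')\in A]+\delta$ for all events $A$ and all inputs $K,K'$ that differ in one coordinate. This property is preserved by postprocessing.

\begin{fact}[Exponential mechanism, \cite{MT07}]\label{fact:exp}
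Suppose each $z$ in a finite set $\mathcal Z$ has a score $s(z)$ that changes by at most $1$ when one input coordinate changes. Sampling $Z$ with probability proportional to $e^{\eps s(z)/2}$ is $(\eps,0)$-DP, and
\[
 \Ex[s(Z)]\ge\max_z s(z)-\tfrac2\eps\ln|\mathcal Z|.
\]
Moreover, $s(Z)\ge\max_zs(z)-\frac2\eps\ln(|\mathcal Z|/\beta)$ with probability at least $1-\beta$.
\end{fact}

The bound on the expectation follows from $\frac\eps2\Ex[s(Z)]=\ln\sum_ze^{\eps s(z)/2}-H(Z)$.

\begin{fact}[Strong composition, \cite{DRV10}; see {\cite[Theorem 3.20]{DR14}}]\label{fact:comp}
Let $0<\delta\le1/2$ and $\eps=(8T\ln(1/\delta))^{-1/2}$. The adaptive composition of $T$ algorithms that are each $(\eps,0)$-DP is $(1,\delta)$-DP.
\end{fact}

\begin{fact}[Pinsker's inequality]\label{fact:pinsker}
Let $A,B,C$ be finite random variables. Given $C$, draw $B'$ from the conditional law of $B$, independently of $A$. The total variation distance between $(A,B,C)$ and $(A,B',C)$ is at most $\sqrt{I(A;B\mid C)/2}$.
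\end{fact}

\begin{fact}[Likely queries, \cite{IR89,BM09}]\label{fact:heavy}
Let $A$ be a random set of at most $a$ points. Suppose an observer queries distinct points, each of which lies in $A$ with probability at least $\theta$ given the observer's view when it is chosen. Then the expected number of queries is at most $a/\theta$.
\end{fact}
\begin{proof}
The probability that a $j$th query is made and lies in $A$ is at least $\theta$ times the probability that a $j$th query is made. Sum over $j$, and use that at most $a$ queries lie in $A$.
\end{proof}

Call a pirate for $[n]$ \emph{private} if it accepts arbitrary strings in $\bits^{\ell_k}$ as keys, obeys its cost bound on all inputs, and is a $(1,\frac1{100n})$-DP function of the keys for every fixed $O$, $\pp$ and sequence of broadcasts. The following is the argument of \cite{DNRRV09}.

\begin{lemma}[Private pirates cannot be traced]\label{lem:untraceable}
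If a private pirate of cost $Q$ outputs a useful decoder with probability at least $0.8$, then the scheme is not $Q$-secure. The same holds with all probabilities conditioned on a fixed oracle.
\end{lemma}
\begin{proof}
Let $P$ be the pirate. Let $P_i$ be the pirate for $[n]\setminus\{i\}$ that runs $P$ with $0^{\ell_k}$ in place of $\sk_i$. Apply privacy for each value of the oracle, the output of setup, the keys and the broadcasts, and then average. If the scheme is $Q$-secure, this gives
\[
 \Pr[\Trace\text{ outputs }i\text{ against }P]\le e\cdot\Pr[\Trace\text{ outputs }i\text{ against }P_i]+\frac1{100n}\le\frac{e+1}{100n}.
\]
A user outside $[n]$ is accused with probability at most $1/(100n)$. So against $P$, the tracer accuses someone with probability less than $0.05$. With probability at least $0.75$ the decoder is useful and $\Trace$ outputs $\bot$, a contradiction.
\end{proof}

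\section{Proof of Theorem~\ref{thm:main}: Keys that depend on the oracle}\label{sec:main}

\begin{formalone}[Formal version]
There is an absolute constant $C$ such that the following holds. If a perfectly correct scheme satisfies
\begin{equation}\label{eq:hyp}
 n\ \ge\ C\,q_E\log(2q_Eq_D)\sqrt{(\ell_k+w\,q_Kq_D)\log(2n)},
\end{equation}
then it is not $Q$-secure, for some $Q=\poly(n,\ell_k,w,q_K,q_E,q_D)$.
\end{formalone}

We construct a pirate in Section~\ref{sec:pirate} and prove two lemmas about it.

\begin{lemma}[Privacy]\label{lem:private}
The pirate is private and has cost $\poly(n,\ell_k,w,q_K,q_E,q_D)$.
\end{lemma}

\begin{lemma}[Usefulness]\label{lem:useful}
If the scheme is perfectly correct and \eqref{eq:hyp} holds, the pirate outputs a useful decoder with probability at least $0.9$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:private} and~\ref{lem:useful} with Lemma~\ref{lem:untraceable}.
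\end{proof}

\subsection{The pirate and the proof of Lemma~\ref{lem:private}}\label{sec:pirate}

\noindent\textbf{Parameters.}
Let $\gamma=10^{-3}$. Define two probability thresholds $\theta,\rho$ and a list size $\Lambda$ by
\[
 \theta=\frac{\gamma}{q_D},\qquad \Lambda=\frac{q_E}{\theta},\qquad \rho=\frac{\gamma^2}{2\Lambda^2}.
\]
The query budgets, the number of rounds and the privacy parameter of one round are
\[
 B=\frac{q_K}{\gamma\theta},\qquad B'=\frac{q_E}{\gamma\rho},\qquad T=\frac{\ell_k+wB}{\gamma^2},\qquad \eps=\frac1{\sqrt{8T\ln(100n)}}.
\]
The numbers $B$, $B'$ and $T$ are integers. Let $R$ be the least power of two that is at least $q_E/\rho$, and fix a pairwise independent family of hash functions $\mathcal X\to[R]$. We have $\ln R=O(\log(2q_Eq_D))$ and $T=O(\ell_k+wq_Kq_D)$. So for a large enough $C$, \eqref{eq:hyp} implies
\begin{equation}\label{eq:slack}
 \frac{2q_E\ln R}{\eps}\le\gamma n.
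\end{equation}

\noindent\textbf{Notation.}
Let $K_i$ be the set of points queried by $\Setup$ and by the run of $\KeyGen$ for user $i$. Let $E_t$ be the set of points queried in encrypting the $t$th broadcast. The pirate sees neither set. It maintains a \emph{transcript}, initially $\tau_0=\pp$, and for each user a \emph{state} $u_i$, initially $\sk_i$. A point is \emph{known to user $i$} if it has been queried in Step 2 below, or in Step 3 on behalf of $i$, in any round so far.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{The pirate.} For $t=1,\dots,T$:
\begin{enumerate}
\item Observe a broadcast $(b_t,c_t)$. Append $c_t$, but not $b_t$, to the transcript.
\item \emph{Public queries.} While some point $x$ that has not been publicly queried satisfies
\[
 \Pr[x\in E_t\mid\text{transcript}]\ge\rho,
\]
query the first such point and append the answer to the transcript. Make at most $B'$ such queries in this round. Call the resulting transcript $Y_t$.
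\item \emph{Private queries.} For each user $i$: while some point $x$ not known to $i$ satisfies
\[
 \Pr[x\in K_i\mid Y_t,u_i]\ge\theta,
\]
query the first such point and append the answer to $u_i$. Make at most $B$ such queries for user $i$ over all rounds together. Call the resulting state $u_{i,t}$.
\item \emph{Lists.} For each $i$, let
\[
 L_{i,t}=\{x\text{ not known to }i:\ \Pr[x\in E_t\mid Y_t,u_{i,t}]\ge\theta\}.
\]
If Step 2 was cut off by its budget, let all lists be empty instead.
\item \emph{Hint.} Draw a fresh hash function $g_t$. Choose $Z_t\in[R]^{q_E}$ by the exponential mechanism with parameter $\eps$, where the score of a tuple is the number of users $i$ such that $g_t(L_{i,t})$ contains an entry of the tuple.
\item Set the transcript to $\tau_t=(Y_t,b_t,g_t,Z_t)$.
\end{enumerate}
Finally, choose $t\in[T]$ uniformly and output the following decoder.

\medskip
\textbf{The decoder} has $t$ and $\tau_{t-1}$ built in. On input $c$, it runs Step 2 of round $t$ from the transcript $(\tau_{t-1},c)$, obtaining $y$. It outputs the likelier value of $b_t$ given $Y_t=y$, breaking ties toward $0$.
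\end{minipage}}
\end{center}

A loop is \emph{cut off} if it ends while some point still meets its condition. All conditional probabilities refer to the \emph{honest execution}, in which $O$ is uniform, the keys and broadcasts come from the scheme, and the pirate runs as above. This is not circular, because the rule for each step depends only on the law of the earlier steps. Each rule is thus a fixed function of the data being conditioned on. We set a conditional probability to $0$ when those data have probability zero, so the pirate is defined on all inputs.

The locations of queries need not be recorded. The public ones can be recomputed from $Y_t$, and those of user $i$ from $(Y_t,u_{i,t})$. The same data determine whether the corresponding loops were cut off.

\begin{proof}[Proof of Lemma~\ref{lem:private}]
On every input, the pirate uses $T$ broadcasts and at most $TB'+nB$ queries. The decoder makes at most $B'$ queries.

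Fix $O$, $\pp$, the broadcasts and the hash functions. Then $Y_t$ is a function of $Z_1,\dots,Z_{t-1}$, and $L_{i,t}$ is a function of $Z_1,\dots,Z_{t-1}$ and $\sk_i$. So given the earlier hints, changing one key changes at most one list, and hence changes each score by at most $1$. By Facts~\ref{fact:exp} and~\ref{fact:comp}, $(Z_1,\dots,Z_T)$ is $(1,\frac1{100n})$-DP. The decoder is a postprocessing of this sequence. Averaging over the hash functions, which are drawn independently of the keys, preserves the guarantee.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:useful}: The decoder is useful}

For the rest of this section we work in the honest execution. Define
\[
 p_t=\Pr[b_t=1\mid Y_t],\qquad p_{i,t}=\Pr[b_t=1\mid Y_t,u_{i,t}],\qquad I_{i,t}=I(u_{i,t};\,b_t,g_t,Z_t\mid Y_t).
\]
Let $\Hit_{i,t}$ be the event that $g_t(L_{i,t})$ contains an entry of $Z_t$. We use three lemmas, whose proofs follow in the next subsections.

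\begin{lemma}[An uncertain user lists an encryption query]\label{lem:splice}
For all $i$ and $t$,
\[
 \Ex[\min(p_{i,t},1-p_{i,t})]\le\Pr[L_{i,t}\cap E_t\ne\emptyset]+4\gamma.
\]
\end{lemma}

\begin{lemma}[Hitting a list reveals information]\label{lem:hit}
For all $i$ and $t$, $\Pr[\Hit_{i,t}]\le\gamma+\sqrt{I_{i,t}/2}$.
\end{lemma}

\begin{lemma}[Information is limited]\label{lem:budget}
For all $i$, $\sum_{t=1}^TI_{i,t}\le\ell_k+wB$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:useful}]
Suppose the pirate chooses round $t$. A fresh broadcast has the same joint law with $(O,\msk,\tau_{t-1})$ as $(b_t,c_t)$ does. So the expected error of the decoder is $e_t:=\Ex[\min(p_t,1-p_t)]$.

Fact~\ref{fact:pinsker}, applied to $(u_{i,t},b_t,Y_t)$, gives
\[
 \Ex|p_t-p_{i,t}|\le\sqrt{I(u_{i,t};b_t\mid Y_t)/2}\le\sqrt{I_{i,t}/2}.
\]
With Lemma~\ref{lem:splice}, this shows that for every $i$,
\begin{equation}\label{eq:error}
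 e_t\le\Pr[L_{i,t}\cap E_t\ne\emptyset]+4\gamma+\sqrt{I_{i,t}/2}.
\end{equation}
Since $|E_t|\le q_E$, some tuple in $[R]^{q_E}$ contains all of $g_t(E_t)$. Its score is at least the number of users with $L_{i,t}\cap E_t\ne\emptyset$. The score of $Z_t$ is the number of users for whom $\Hit_{i,t}$ occurs. Hence Fact~\ref{fact:exp} and \eqref{eq:slack} give
\[
 \frac1n\sum_i\Pr[L_{i,t}\cap E_t\ne\emptyset]\le\gamma+\frac1n\sum_i\Pr[\Hit_{i,t}].
\]
Averaging \eqref{eq:error} over $i$ and applying Lemma~\ref{lem:hit}, we get $e_t\le6\gamma+\frac1n\sum_i\sqrt{2I_{i,t}}$. By concavity of the square root and Lemma~\ref{lem:budget},
\[
 \frac1T\sum_te_t\le6\gamma+\sqrt{\frac{2(\ell_k+wB)}{T}}=(6+\sqrt2)\gamma<0.008.
\]
By Markov's inequality, the decoder's error exceeds $0.1$ with probability less than $0.08$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:splice}: Splicing two executions}

\begin{proof}
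We first bound the probability of a cutoff. By Fact~\ref{fact:heavy} applied to $E_t$, the expected number of public queries in round $t$ is at most $q_E/\rho=\gamma B'$. So Step 2 is cut off with probability at most $\gamma$. The set $K_i$ is the same in every round. By Fact~\ref{fact:heavy}, the expected number of private queries of user $i$ over all rounds is therefore at most $q_K/\theta=\gamma B$. So its loop in round $t$ is cut off with probability at most $\gamma$. (If $q_K=0$, no point ever meets the condition.)

Now fix a value $v$ of $(Y_t,u_{i,t})$ that has positive probability and for which neither loop was cut off. This fixes $\pp$, $\sk_i$, $c_t$, the list $L_{i,t}$, the set of points known to $i$, and the oracle's values on that set. Draw two independent honest executions conditioned on $v$, and mark the variables of the second with primes. Let $V'$ be the set of points queried by $\Dec^{O'}(\pp,\sk_i,c_t)$.

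We claim that if $b_t\ne b_t'$, then $V'$ contains a point of $K_i\cup E_t$ that is not known to $i$. Suppose it contains no such point. Let $O''$ equal $O$ on $K_i\cup E_t$ and equal $O'$ elsewhere. Run $\Setup$, $\KeyGen$ for user $i$, and the encryption of $b_t$ under $O''$, using the coins of the first execution. They receive the same answers as under $O$, so they produce $\pp$, $\sk_i$ and $c_t$. Perfect correctness gives
\[
 \Dec^{O''}(\pp,\sk_i,c_t)=b_t.
\]
On the other hand, $O$ and $O'$ agree on the known points, so $O''$ agrees with $O'$ on all of $V'$. Perfect correctness in the second execution gives
\[
 \Dec^{O''}(\pp,\sk_i,c_t)=\Dec^{O'}(\pp,\sk_i,c_t)=b_t'.
\]
Thus $b_t=b_t'$, proving the claim.

Given $v$, the set $V'$ is independent of $(K_i,E_t)$ and has at most $q_D$ points. Each unknown point lies in $K_i$ with probability less than $\theta$, because Step 3 was not cut off. Each unknown point outside $L_{i,t}$ lies in $E_t$ with probability less than $\theta$, by Step 4. The claim and a union bound give
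\[
 \min(p_{i,t},1-p_{i,t})\le2p_{i,t}(1-p_{i,t})=\Pr[b_t\ne b_t'\mid v]\le2q_D\theta+\Pr[L_{i,t}\cap E_t\ne\emptyset\mid v].
\]
We have $2q_D\theta=2\gamma$. Averaging over $v$ and adding $2\gamma$ for the cutoffs completes the proof.
\end{proof}

\begin{remark}\label{rem:errors}
The proof only needs that, in each of the two executions, \emph{every} oracle consistent with the answers on $K_i\cup E_t$ decrypts $c_t$ correctly under $\sk_i$. If this fails with probability at most $\eta$, the bound in Lemma~\ref{lem:splice} grows by $2\eta$. So Theorem~\ref{thm:main} tolerates errors of this kind with $\eta\le10^{-3}$.
\end{remark}

\subsection{Proofs of Lemmas~\ref{lem:hit} and~\ref{lem:budget}: Accounting for information}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
We drop the subscripts $i$ and $t$. Given $(Y,g)$, draw $Z'$ from the conditional law of $Z$, independently of $u$. Let $\Hit'$ be the event that $g(L)$ contains an entry of $Z'$. The list $L$ is a function of $(Y,u)$, and $I(u;Z\mid Y,g)\le I_{i,t}$. So Fact~\ref{fact:pinsker} gives
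\[
 \Pr[\Hit]\le\Pr[\Hit']+\sqrt{I_{i,t}/2}.
\]
It remains to show that $\Pr[\Hit']\le\gamma$.

Fix $Y$ and put $a_x=\Pr[x\in L\mid Y]$. Since $|E|\le q_E$, a list has at most $q_E/\theta=\Lambda$ points, and so $\sum_xa_x\le\Lambda$. If $a_x>0$, then Step 2 was not cut off and $x$ has not been publicly queried. In that case
\[
 \rho>\Pr[x\in E\mid Y]=\Ex\big[\Pr[x\in E\mid Y,u]\bigm| Y\big]\ge\theta a_x.
\]
Hence $a_x\le\rho/\theta$ for every $x$.

For $z\in[R]$, let $A_z=\sum_{x:g(x)=z}a_x$. The hash function $g$ is independent of $(Y,u)$, so conditioning further on $g$ and $Z'$ does not change the law of $u$. A union bound over the at most $q_E$ distinct entries of $Z'$, followed by the Cauchy--Schwarz inequality, gives
\[
 \Pr[\Hit'\mid Y,g,Z']\le\sum_{z\in Z'}A_z\le\Big(q_E\sum_{z\in[R]}A_z^2\Big)^{1/2}.
\]
By pairwise independence,
\[
 q_E\,\Ex_g\sum_zA_z^2\le q_E\sum_xa_x^2+\frac{q_E}R\Big(\sum_xa_x\Big)^2\le\frac{q_E\rho\Lambda}{\theta}+\rho\Lambda^2=2\rho\Lambda^2=\gamma^2.
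\]
Jensen's inequality now gives $\Pr[\Hit'\mid Y]\le\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Let $U$ be the final state $u_{i,T}$, padded with zeros to $\ell_k+wB$ bits. The state $u_{i,t}$ is a function of $(U,Y_t)$: replay Step 3 of the first $t$ rounds, reading the answers from $U$. Therefore
\[
 I_{i,t}\le I(U;\,b_t,g_t,Z_t\mid Y_t)=H(U\mid Y_t)-H(U\mid\tau_t)\le H(U\mid\tau_{t-1})-H(U\mid\tau_t),
\]
where the last step uses that $Y_t$ contains $\tau_{t-1}$. The sum over $t$ telescopes to at most $H(U)\le\ell_k+wB$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}: The black-box separation}\label{sec:sep}

Following \cite{RTV04}, a fully black-box construction consists of a scheme and a reduction. The scheme has oracle access to a length-preserving function $f$, and here we require it to be perfectly correct for every $f$. The reduction is a polynomial-time oracle algorithm with the following property. Suppose a pirate, possibly inefficient, evades tracing with a useful decoder or frames an innocent user, with non-negligible probability. Then the reduction inverts $f$ with non-negligible probability, given oracle access to $f$, to the pirate and to its decoders. The number of users may be any polynomial in $\lambda$. In measuring running times, we allow random access to $\msk$ and $\pp$.

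\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose such a construction exists, and let $f$ be a uniformly random length-preserving function. For each $\lambda$, regard the output bits of $f$ on the finitely many inputs that the scheme can reach as an oracle with $w=1$. The key length and the query counts are at most the corresponding running times. So for some constant $\kappa>0$,
\[
 (\ell_k+q_Kq_D)\,q_E^2\le\poly(\lambda)\cdot n^{2-\kappa+o(1)}.
\]
Take $n=\lambda^a$ for a large enough constant $a$. Then \eqref{eq:hyp} holds for all large $\lambda$.

Let $P$ be the pirate of Section~\ref{sec:pirate}. By Lemma~\ref{lem:useful} and Markov's inequality, for each large $\lambda$ there is a set of functions $f$ of measure at least $1/2$ for which $P$ outputs a useful decoder with probability at least $0.8$. For each such $f$, the proof of Lemma~\ref{lem:untraceable} shows that one of $P,P_1,\dots,P_n$ violates a condition of Definition~\ref{def:secure}. The adversary that runs one of them at random therefore succeeds with probability at least $1/(100n(n+1))$.

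By the reverse Fatou lemma, a set of functions $f$ of measure at least $1/2$ has this property for infinitely many $\lambda$. For all of them, the reduction inverts $f$ with non-negligible probability. The adversary and its decoders make polynomially many queries on every input. Combining them with the reduction gives a single inverter that makes polynomially many queries to $f$. But with probability $1$, a random function is one-way against any fixed inverter of this kind \cite{IR89}. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}: The optimal trade-off}\label{sec:tight}

We prove a more general statement. Let $q_S$ bound the total number of queries made by $\Setup$ and all $n$ runs of $\KeyGen$. The setting of \cite{TZ17} is $q_S=0$.

\begin{formalthree}[Formal version]
There is an absolute constant $C$ such that the following holds. Let $0<\beta\le1/100$ and $h=\ell_c+wq_S+\log(\ell_k/\beta)$, and suppose that
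\[
 n\ge C\,h\sqrt{\ell_k\log(2n)}.
\]
Then there is a private pirate that uses no queries and no broadcasts, and whose decoder $D$ makes $O(hq_D)$ queries, with the following guarantee. With probability at least $1-3\beta$, for every $c\in\bits^{\ell_c}$ and every bit $b$, if at least $3n/4$ users decrypt $c$ to $b$ then $D^O(c)=b$. In particular, if the scheme has error at most $10^{-3}$, it is not $Q$-secure for some $Q=O(hq_D)$.
\end{formalthree}

We need the following form of private multiplicative weights \cite{HR10,HLM12}, and we include its short proof to fix the parameters. For a function $\phi$ on keys, write $\phi(K)$ for its average over a tuple $K$ and $\phi(\mu)$ for its mean under a distribution $\mu$.

\begin{lemma}[Private synthetic keys]\label{lem:pmw}
Let $\Phi$ be a finite indexed family of functions $\bits^{\ell}\to\bits$ that is closed under complement, and let $0<\beta,\delta\le1/2$. There is a $(1,\delta)$-DP algorithm that maps an $n$-tuple $K$ to an $m$-tuple $\tilde K$, where $m=\lceil400\ln(2|\Phi|)\rceil$, with the following guarantee. If $n\ge C_0\sqrt{\ell\ln(1/\delta)}\,\ln(\ell|\Phi|/\beta)$ for an absolute constant $C_0$, then with probability at least $1-\beta$,
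\[
 |\phi(K)-\phi(\tilde K)|\le1/5\qquad\text{for all }\phi\in\Phi.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $K=(\sk_1,\dots,\sk_n)$ and $N=2^{\lceil C_1h\rceil}$, for a constant $C_1$ chosen below. The pirate samples independent uniform functions $O_1,\dots,O_N:\mathcal X\to\bits^w$. Let $\Phi$ consist of the functions
\[
 k\mapsto\Dec^{O_j}(\pp,k,c)\qquad(j\in[N],\ c\in\bits^{\ell_c})
\]
and their complements. The pirate applies Lemma~\ref{lem:pmw} with $\delta=1/(100n)$ and obtains $\tilde K$, which has $m=O(C_1h)$ entries. On input $c$, the decoder outputs the majority of $\Dec^O(\pp,k,c)$ over the entries $k$ of $\tilde K$. This pirate is private because $\Phi$ does not depend on its input keys. The hypothesis of Lemma~\ref{lem:pmw} holds when $C$ is large compared with $C_1$.

Say that an oracle \emph{separates} $(\pp,K,\tilde K)$ if, for some $c$, the fractions of $K$ and of $\tilde K$ that decrypt $c$ to $1$ under that oracle differ by more than $1/5$. Call the triple \emph{good} if at most a fraction $\beta'=\beta2^{-wq_S}$ of all oracles separate it.

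\emph{The triple is likely to be good.} Fix $\pp$ and $K$, which are independent of $O_1,\dots,O_N$. There are $2^{m\ell_k}$ possible tuples $\tilde K$. The probability that one of them gives a triple that is not good, yet is separated by no $O_j$, is at most $2^{m\ell_k}e^{-\beta'N}$. We have $\beta'\ge2^{-h}$, $\ell_k\le2^h$ and $\ln(1/\beta)\le h$, so this is at most $\beta$ for a large enough absolute constant $C_1$. By Lemma~\ref{lem:pmw}, with probability at least $1-\beta$ no $O_j$ separates the pirate's triple. That triple is therefore good with probability at least $1-2\beta$.

\emph{The real oracle rarely separates a good triple.} Consider a modified experiment in which $\pp$ and $K$ are generated under an oracle $\hat O$ that is independent of $O$. There, the probability that the triple is good and $O$ separates it is at most $\beta'$. Now fix $O$ and the coins of setup and key generation. With probability at least $2^{-wq_S}$, the oracle $\hat O$ agrees with $O$ on all points that these algorithms query under $O$, and then they produce the same $(\pp,K)$. So every value of $(O,\pp,K)$ is at most $2^{wq_S}$ times as likely in the real experiment as in the modified one. The same holds for $(O,\pp,K,\tilde K)$, since $\tilde K$ is computed from $(\pp,K)$ with independent coins. In the real experiment, the probability that the triple is good and $O$ separates it is thus at most $2^{wq_S}\beta'=\beta$.

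With probability at least $1-3\beta$, then, $O$ does not separate the triple. In that case, whenever $3/4$ of the real keys decrypt $c$ to $b$, so does a fraction at least $3/4-1/5>1/2$ of the synthetic keys. This proves the guarantee.

Finally, suppose the scheme has error at most $10^{-3}$. By Markov's inequality, more than $n/4$ users decrypt a random broadcast incorrectly with probability at most $0.004$. By Markov's inequality again, with probability at least $0.96$ over $O$, setup and the keys, such broadcasts have probability at most $0.1$. The decoder is therefore useful with probability at least $0.96-3\beta>0.8$, and Lemma~\ref{lem:untraceable} applies.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:pmw}}

\begin{proof}
Let $\alpha=1/20$, $T=\ell/\alpha^2$ and $\eps=(8T\ln(1/\delta))^{-1/2}$. Let $\mu_1$ be uniform on $\bits^\ell$. In round $t\in[T]$, choose $\phi_t\in\Phi$ by the exponential mechanism with score $n(\phi(K)-\phi(\mu_t))$, and set $\mu_{t+1}(k)\propto\mu_t(k)e^{\alpha\phi_t(k)}$. Let $\bar\mu=\frac1T\sum_{t=1}^T\mu_t$. By Hoeffding's inequality and a union bound, some $m$-tuple $\tilde K$ has $|\phi(\tilde K)-\phi(\bar\mu)|\le\alpha$ for all $\phi\in\Phi$. Output the first such tuple. Privacy follows from Facts~\ref{fact:exp} and~\ref{fact:comp}.

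Let $\nu$ be the empirical distribution of $K$. Since $e^{\alpha}\le1+\alpha+\alpha^2$,
\[
 \KL(\nu\|\mu_t)-\KL(\nu\|\mu_{t+1})=\alpha\phi_t(K)-\ln\Ex_{k\sim\mu_t}e^{\alpha\phi_t(k)}\ge\alpha\big(\phi_t(K)-\phi_t(\mu_t)\big)-\alpha^2.
\]
Summing over $t$ and using $\KL(\nu\|\mu_1)\le\ell$ gives $\frac1T\sum_t(\phi_t(K)-\phi_t(\mu_t))\le2\alpha$.

The hypothesis on $n$ ensures that $\frac2\eps\ln(T|\Phi|/\beta)\le\alpha n$. So with probability at least $1-\beta$, every $\phi_t$ has score within $\alpha n$ of the maximum in its round. Then, for every $\phi\in\Phi$,
\[
 \phi(K)-\phi(\bar\mu)=\frac1T\sum_t\big(\phi(K)-\phi(\mu_t)\big)\le3\alpha.
\]
Closure under complement gives the same bound in absolute value. Hence $|\phi(K)-\phi(\tilde K)|\le4\alpha=1/5$.
\end{proof}

\end{document}
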